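\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\nion}{n_{\mathrm{ion}}}

\begin{document}

\title[Analytic BGK waves of arbitrary amplitude]{Nonexistence of embedded eigenvalues and linear Landau damping for analytic BGK waves of arbitrary amplitude}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
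We study the one-dimensional Vlasov--Poisson system linearized at an analytic Bernstein--Greene--Kruskal (BGK) wave with one potential well in each period. The main result says that a nonzero frequency can be an embedded eigenvalue only if it resonates with untrapped particles at a critical point of the energy distribution. Hence there are no nonzero embedded eigenvalues when the distribution has no critical point above the separatrix. We assume neither smallness of the wave nor monotonicity of the period function, and an example shows that the exception cannot be removed. The proof uses a Hardy type estimate for the Taylor remainders of an eigenfunction at the saddle point, with control of the constants at every order. As an application, we obtain linear Landau damping at any amplitude for distributions with negative derivative.
\end{abstract}

\maketitle

\section{Introduction} \label{S:Intro}

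\subsection{Problem settings and main results} \label{SS:Pr}
Let $\nion$ be a given $L$-periodic ion density on $\R$. The distribution $f(t,x,v)$ of electrons and their potential energy $\Phi(t,x)$ obey the Vlasov--Poisson system
\begin{align} \label{E:VP}
  \partial_tf+v\partial_xf-\partial_x\Phi\,\partial_vf = 0, \quad -\partial_x^2\Phi = \int_\R f\,dv-\nion.
\end{align}
By a BGK wave \cite{BGK57} we mean a stationary solution
\begin{align*}
  f = F(E), \quad \Phi = U(x), \quad E = \frac{v^2}{2}+U(x)
\end{align*}
with a nonconstant $L$-periodic function $U$. The following is assumed throughout.

\begin{assumption} \label{As:Wave}
  The functions $U$ and $F$ have these properties:
  \begin{enumerate}
    \item $U$ is real analytic and has exactly two critical points in a period, both nondegenerate.
    \item $F\in C^2([\min U,\infty))$, $F'$ is integrable, and $F$ is real analytic in a neighborhood of $[\min U,\max U]$.
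  \end{enumerate}
\end{assumption}

In the classical case of constant $\nion$, the first property follows from the second when $L$ is the minimal period, because $U$ then solves an autonomous analytic equation of second order. We normalize $\max U=U(0)=0$ and write $\min U=U(x_\ast)=-V^2/2$ with $x_\ast\in(0,L)$ and $V>0$. The origin of the $(x,v)$-plane is a saddle point of the particle motion, and $\{E=0\}$ is its separatrix. Particles with $E<0$ are trapped in a well. Those with $E>0$ are untrapped and cross one period in the time
\begin{align*}
  \tau(E) = \int_0^L\frac{dx}{\sqrt{2(E-U(x))}}.
\end{align*}

Denoting the perturbations by $f$ and $\phi$, we can write the linearization of \eqref{E:VP} as
\begin{align} \label{E:Lin}
  \partial_tf = \mathcal{L}f = -T\bigl(f-F'(E)\phi\bigr), \quad -\phi'' = \int_\R f\,dv, \quad T = v\partial_x-U'(x)\partial_v.
\end{align}
Since $\tau$ takes all positive values, the continuous spectrum of $T$ covers the imaginary axis. An eigenvalue $-i\mu$ of $\mathcal{L}$ with $\mu\in\R\setminus\{0\}$ is therefore called embedded. It represents an oscillation that is never damped, so ruling it out is a prerequisite for Landau damping. To our knowledge, this has been done for waves with a separatrix only in the presence of a small parameter \cite{Des19,HadMor24}. Our main result needs no such parameter. In order to include perturbations of every period, we state it for Bloch waves.

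\begin{theorem} \label{T:NoEi}
  Let $\mu\in\R\setminus\{0\}$ and $\kappa\in\R$ satisfy
  \begin{align} \label{E:Cond}
    F'(E) \neq 0 \quad\text{for all}\quad E>0 \quad\text{such that}\quad \mu\tau(E)\in\pm\kappa+2\pi\Z.
  \end{align}
  Suppose that $f\in L^1((0,L)\times\R)$, that $(f,\phi)(x+L,\cdot)=e^{i\kappa}(f,\phi)(x,\cdot)$, and that
  \begin{align} \label{E:Eig}
    (T-i\mu)f = vF'(E)\phi', \quad -\phi'' = \int_\R f\,dv
  \end{align}
  in the sense of distributions. Then $f=0$.

  In particular, if $F'$ has no zeros in $(0,\infty)$, then $\mathcal{L}$ has no eigenvalues in $i\R\setminus\{0\}$ on perturbations of period $NL$, for any $N\in\mathbb{N}$.
\end{theorem}

The last statement follows by decomposing a perturbation into Bloch waves with $\kappa\in2\pi N^{-1}\Z$. The theorem covers the threshold frequencies, such as the multiples of the frequency at the bottom of the well. The sign of $F$ is not used in the proof, so the attractive (gravitational) interaction is covered as well.

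\begin{remark} \label{R:Hole}
  Nothing is required of the sign of $F'$ on trapped orbits, and thus deep electron holes on a uniform background are admitted. For example, let $F(E)=e^{-E^2}$, let $\rho(s)=\int_\R F(v^2/2+s)\,dv$, and let $m(s)$ be the mean of $\rho$ over $[s,0]$. The solution of $U''=\nion-\rho(U)$ with $U(0)=U'(0)=0$ satisfies $(U')^2=2|U|(m(U)-\nion)$, and $m(s)\to0$ as $s\to-\infty$. Hence $U$ is periodic whenever the constant $\nion\in(0,\rho(0))$ is a regular value of $m$. Its amplitude tends to infinity as $\nion\to0$.
\end{remark}

For homogeneous equilibria it is classical that an undamped mode travels at a critical point of the velocity distribution \cite{Cas59,Pen60}. Theorem \ref{T:NoEi} extends this rule to BGK waves. The exception does occur for inhomogeneous waves.

\begin{theorem} \label{T:Ex}
  There exists a BGK wave satisfying Assumption \ref{As:Wave}, with $F(E)$ and $\nion$ positive and real analytic, for which $\mathcal{L}$ has an eigenvalue in $i\R\setminus\{0\}$ with a smooth $L$-periodic eigenfunction that decays rapidly in $v$.
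\end{theorem}

We apply Theorem \ref{T:NoEi} to the long time behavior of \eqref{E:Lin} for decreasing distributions, for instance $F(E)=e^{-E}$.

\begin{theorem} \label{T:Damp}
  Suppose that $F'<0$ on $[-V^2/2,\infty)$, and let $N\in\mathbb{N}$. Let $\mathcal{X}$ be the space of functions in $L^2((\R/NL\Z)\times\R;|F'|^{-1}dx\,dv)$ with zero integral. Then $i\mathcal{L}$ is self-adjoint for an equivalent inner product on $\mathcal{X}$, and its spectrum on the orthogonal complement of its kernel is purely absolutely continuous. Consequently, for every solution of \eqref{E:Lin} in $\mathcal{X}$ there is a stationary solution $(f_\infty,\phi_\infty)$ such that
  \begin{align*}
    f(t)\rightharpoonup f_\infty \quad\text{weakly in }\mathcal{X}, \quad \|\phi'(t)-\phi_\infty'\|_{L^\infty}\to0 \quad\text{as}\quad |t|\to\infty.
  \end{align*}
  We have $f_\infty=0$ if and only if $f(0)$ has zero time average on almost every orbit.
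\end{theorem}

\begin{remark} \label{R:Limits}
  Theorem \ref{T:Damp} provides no decay rate. Also, analyticity and the single well are used in an essential way. We do not know whether Theorem \ref{T:NoEi} holds for large waves that are merely smooth or have several wells in a minimal period.
\end{remark}

\subsection{Outline of the proof of Theorem \ref{T:NoEi}} \label{SS:Ou}
The central step is modeled on the argument by which Miura \cite{Miu21} excluded embedded eigenvalues for the two-jet Kolmogorov type flow on the sphere. He regards the eigenvalue equation as a problem of division by $\mu-\cos\theta$ and cuts the expansion of an eigenfunction at a high order. The low order part is divided exactly, up to a remainder. This remainder is controlled by the tail, since the numerator has to vanish on the critical layer. A Hardy inequality, whose constant does not depend on the order, then removes the tail. Finally, a recurrence relation shows that what is left is zero.

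Here we have to divide by $T-i\mu$, and there are infinitely many critical layers, which accumulate at the separatrix. We use the Taylor expansion at the saddle point in place of spherical harmonics. In a local coordinate $\xi\in(-\delta,\delta)$, we write the electric field as
\begin{align*}
  h+r, \quad \text{$h$ holomorphic in $|\xi|<\delta$}, \quad |h|\leq M, \quad |r(\xi)|\leq M(|\xi|/\delta)^n.
\end{align*}
The part $h$ can be divided exactly near the saddle point, because the small complex orbits there have nonreal periods and cannot resonate with $\mu$ (Lemma \ref{L:Div}). Following the solution once along the separatrix leaves a remainder that is holomorphic in $E$. The vanishing on the critical layers makes this remainder as small as the tail $r$, and we obtain a Hardy type estimate (Lemma \ref{L:Hardy}). The field equation then raises $n$ by one while $M$ stays bounded. Hence the tail is absent (Lemma \ref{L:Analytic}). The smallness needed here comes from $\delta$, not from the wave.

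The rest of the proof concerns the trace $g$ of $f/F'$ on the line $x=0$. The untrapped orbits give a formula for $g$ that is holomorphic for complex velocities outside the slit $i[-V,V]$. A Fredholm argument continues the local solution along the slit, so $g$ is entire and bounded. Liouville's theorem and a recurrence relation show that the field vanishes near $x=0$, and an Abel equation shows that it vanishes everywhere.

\subsection{Literature overview} \label{SS:Li}
For Landau damping near homogeneous equilibria we refer to Mouhot and Villani \cite{MouVil11}. Guo and Strauss \cite{GuoStr95} and Lin \cite{Lin01} proved instability of periodic BGK waves under perturbations of a multiple period, and Guo and Lin \cite{GuoLin17} constructed small waves that are spectrally stable under perturbations of the same period. These results concern eigenvalues off the imaginary axis.

The closest work is that of Had\v{z}i\'{c} and Moreno \cite{HadMor24}. They excluded embedded eigenvalues for a class of BGK waves in which a small parameter governs the size of the trapped region, and deduced a nonquantitative form of Landau damping for monotone distributions. Their method rests on action-angle variables and an energy identity rather than on analyticity. Thus we remove the smallness at the price of regularity. Earlier, Despr\'{e}s \cite{Des19} obtained linear damping for inhomogeneous Boltzmann states with one trapped region, also for small values of a parameter. Related results are due to Had\v{z}i\'{c}, Rein, Schrecker, and Straub \cite{HRSS25} for small gravitating shells around a point mass, and to Faou, Horsin, and Rousset \cite{FaHoRo21} for the HMF model, where the interaction has finite rank. The same difficulty arises for steady Euler flows with saddle points; see the discussion in \cite{CCDV26} and the work of Dahne and Jia \cite{DahJia26} on the symmetric dipole.

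Besides \cite{Miu21}, several older ideas enter our proof. The use of accumulating resonant orbits as a uniqueness set for an analytic function goes back to Poincar\'{e}'s work on nonintegrability (see \cite{Koz83}), and monodromy in complex time was used in that subject by Ziglin \cite{Zig82}. Continuing a transport equation to complex velocities and applying Liouville's theorem is familiar from Novikov's inversion of the attenuated X-ray transform \cite{Nov02}. The passage from Theorem \ref{T:NoEi} to Theorem \ref{T:Damp} follows the scheme of Agmon \cite{Agm75}.

\subsection{Organization of this paper} \label{SS:Or}
Section \ref{S:Pre} collects estimates for real and complex orbits. In Section \ref{S:Ana} we prove that an eigenfunction is analytic at the saddle point. Theorems \ref{T:NoEi}, \ref{T:Damp}, and \ref{T:Ex} are proved in Sections \ref{S:NoEi}, \ref{S:Damp}, and \ref{S:Ex}, respectively.

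\section{Preliminaries} \label{S:Pre}
Fix $\mu\in\R\setminus\{0\}$. The letters $C$ and $c$ stand for positive constants that never depend on the parameters $\delta$ and $n$ introduced below.

On the interval $(x_\ast-L,x_\ast)$ we use the analytic coordinate $\xi=\sgn(x)\sqrt{-2U(x)}$, which ranges over $(-V,V)$. We write $x=X(\xi)$ for its inverse and put $J=X'>0$. Then
\begin{align*}
  2E = v^2-\xi^2, \quad T = J(\xi)^{-1}(v\partial_\xi+\xi\partial_v).
\end{align*}
For $x\in[0,L]$ and $E\in\C\setminus(-\infty,U(x)]$ let
\begin{align*}
  \theta(x,E) = \int_{x_\ast}^x\frac{dy}{\sqrt{2(E-U(y))}},
\end{align*}
with the principal square root. For real $E>-V^2/2$, $E\neq0$, let $x_1(E)<x_2(E)$ be the endpoints of $\{x\in[0,L]\mid U(x)\leq E\}$. We set $\theta_j(E)=\theta(x_j(E),E)$ and $\tau=\theta_2-\theta_1$. For $E>0$ this is the function $\tau$ of Section \ref{S:Intro}, and for $E<0$ it is half of the period of the trapped orbit.

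\begin{lemma} \label{L:Time}
  Let $|E|\leq V^2$ and $x\in[0,L]$.
  \begin{enumerate}
    \item If $0<|\xi|\leq V/2$, $\re(\xi^2+2E)>0$, and $-2U(x)\geq\xi^2$, then
    \begin{align} \label{E:dtheta}
      |\partial_E\theta(x,E)| \leq C|\xi|^{-1}|\xi^2+2E|^{-1/2}.
    \end{align}
    If in addition $|2E|<\xi^2$, then $|\im\theta(x,E)|\leq C$.
    \item If $\re E>0$, then $|E\partial_E\theta(x,E)|+|\im\theta(x,E)|\leq C$.
    \item As $E\to0$ along the real axis, $E\theta_j'(E)$ and $E^2\tau''(E)$ are bounded and $E\tau'(E)\to-J(0)$. Also, $\tau$ is real analytic on $[-V^2/2,0)$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  We have $\partial_E\theta=-\int_{x_\ast}^x(2(E-U))^{-3/2}\,dy$. In (1) put $d=|\xi^2+2E|$ and $s=-2U(y)-\xi^2\geq0$, so that $|2(E-U)|\geq(d+s)/\sqrt2$. Where $-2U\leq V^2/2$ we have $|dy|\leq C|\xi|^{-1}|ds|$, and elsewhere $s\geq V^2/4$. This gives \eqref{E:dtheta}. Since $\theta(x,0)$ is real, integration from $0$ to $E$ bounds $\im\theta$.

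  In (2) we have $|E-U|\geq(|E|+|U|)/\sqrt2$, which gives $|\partial_E\theta|\leq C/|E|$. We integrate this along the circular arc from $|E|$ to $E$.

  For (3) take $\chi\in C_c^\infty(-V,V)$ equal to one near zero, and let $\tilde{J}(\xi)=\chi(\xi)J(\pm\xi)$. Up to functions that are smooth at $E=0$, both $-\theta_1$ and $\theta_2$ are of the form
  \begin{align*}
    \int_{\xi>0,\,\xi^2+2E>0}\frac{\tilde{J}(\xi)\,d\xi}{\sqrt{\xi^2+2E}} = \int_0^\infty\tilde{J}\Bigl(\sqrt{2|E|}\,\varsigma(s)\Bigr)\,ds,
  \end{align*}
  where $\varsigma=\sinh$ for $E>0$ and $\varsigma=\cosh$ for $E<0$. Applying $(2E\partial_E)^m$ with $m\geq1$ replaces $\tilde{J}$ by $(\xi\partial_\xi)^m\tilde{J}$. The result converges to $\int_0^\infty\xi^{-1}(\xi\partial_\xi)^m\tilde{J}\,d\xi$ as $E\to0$, and this is $-J(0)$ for $m=1$. Finally, in an analytic coordinate $y$ on $(0,L)$ with $2U=y^2-V^2$, we have $\tau=\int_0^\pi\frac{dx}{dy}(a\cos s)\,ds$ with $a^2=2E+V^2$. This is an even analytic function of $a$.
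\end{proof}

The next lemma bounds Taylor remainders uniformly in their order.

\begin{lemma} \label{L:Taylor}
  Let $k(\zeta)=\sum_{j\geq0}k_j\zeta^j$ be holomorphic in $|\zeta|<1$ and satisfy $|k(0)|\leq1$ and $|k'(\zeta)|\leq C_0|1+\zeta^m|^{-1/2}$, where $m=1$ or $m=2$. For $\nu\geq0$ let $P_\nu=\sum_{j<\nu}k_j\zeta^j$. Then, with $C$ depending only on $C_0$,
  \begin{alignat*}{2}
    &|P_\nu| \leq C, \quad |k-P_\nu| \leq C|\zeta|^\nu, \quad |\zeta(k-P_\nu)'| \leq C|\zeta|^\nu(1-|\zeta|)^{-2/3}, &\quad &|\zeta|<1, \\
    &|P_\nu| \leq C|\zeta|^\nu, \quad |\zeta P_\nu'| \leq C\nu|\zeta|^\nu, &\quad &|\zeta|\geq1.
  \end{alignat*}
\end{lemma}

\begin{proof}
  The $L^{3/2}$-norms of $k'$ on the circles $|\zeta|=s<1$ are bounded. By the Hausdorff--Young inequality, $\sum_j(j|k_j|)^3\leq C$. H\"{o}lder's inequality then yields $\sum_j|k_j|\leq C$ and $\sum_{j\geq\nu}j|k_j|s^{j-\nu}\leq C(1-s)^{-2/3}$. All the estimates follow from these two.
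\end{proof}

We turn to complex orbits. For $0\leq b<V$ and $\delta>0$ let
\begin{gather*}
  \mathcal{S}_b = \{s\in\C \mid \operatorname{dist}(s,[0,b^2])<\delta^2\}, \quad D_b = \{\xi\in\C \mid \xi^2\in\mathcal{S}_b\}, \\
  \mathcal{M}_b = \{(\xi,v)\in\C^2 \mid \xi^2\in\mathcal{S}_b, \ \xi^2-v^2\in\mathcal{S}_b\}.
\end{gather*}
Thus $D_0$ is the disc of radius $\delta$. Since $\mathcal{S}_b$ is convex, $D_b$ is star-shaped and $s\overline{D_b}\subset D_b$ for $0\leq s<1$. Also, $D_b$ lies within the distance $\delta$ of $[-b,b]$. Given $b$, we always take $\delta$ so small that $b^2+\delta^2<V^2$, that $J(\xi)$ and $F'(-\xi^2/2)$ are holomorphic near $\overline{D_b}$, and that $\re J\geq c$ there. Constants may depend on $b$. Let $H^\infty(D_b)$ be the space of bounded holomorphic functions on $D_b$, and let
\begin{align*}
  \mathcal{N}_b(h) = \sup_{\xi\in D_b}|\xi|\int_0^1|h(s\xi)|\,ds.
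\end{align*}

\begin{lemma} \label{L:Div}
  \begin{enumerate}
    \item Let $\xi_0\in D_b$ and $\eta\in\C\setminus\{0\}$. Along any continuous lift of a subsegment of $[0,\xi_0]$ to the curve $\xi^2-v^2=\eta^2$, we have $|\im\int J\,d\xi/v|\leq C$.
    \item For $h\in H^\infty(D_b)$ there is a unique holomorphic function $Sh$ on $\mathcal{M}_b$ such that
    \begin{align} \label{E:Div}
      (v\partial_\xi+\xi\partial_v-i\mu J)Sh = vh(\xi).
    \end{align}
    It satisfies $|Sh|\leq C\mathcal{N}_b(h)$. In particular, $|Sh|\leq C\delta\|h\|_\infty$ when $b=0$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (1) The contribution of $J-J(0)$ is at most
  \begin{align*}
    C\int_0^{|\xi_0|}s\,\bigl|s^2-|\eta|^2\bigr|^{-1/2}\,ds \leq C.
  \end{align*}
  Next, $d\xi/v=d\log\zeta$, where $\zeta=(\xi+v)/\eta$ and $\zeta+\zeta^{-1}=2\xi/\eta$. If $\xi_0/\eta\notin\R$, then $\zeta$ is never real on the path, so its argument changes by at most $\pi$. If $\xi_0/\eta\in\R$, then $d\xi/v$ is real for $|\xi|>|\eta|$, and the part $|\xi|<|\eta|$ contributes at most $\pi/2$.

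  (2) For $\eta\in D_b\setminus\{0\}$, the curve $\Gamma_\eta=\{(\xi,v)\mid\xi\in D_b,\ \xi^2-v^2=\eta^2\}$ is a double cover of $D_b$ branched at $\pm\eta$. Hence it is an annulus, and its fundamental group is generated by the loop
  \begin{align*}
    (\xi,v) = (\eta\cos s,i\eta\sin s), \quad 0\leq s\leq2\pi.
  \end{align*}
  On $\Gamma_\eta$, the equation \eqref{E:Div} for $w=Sh$ reads $dw=i\mu w\,dt+h\,d\xi$, where $dt=J\,d\xi/v=J\,dv/\xi$ is a holomorphic form. Along the loop, a homogeneous solution is multiplied by
  \begin{align*}
    \exp\Bigl(-\mu\int_0^{2\pi}J(\eta\cos s)\,ds\Bigr).
  \end{align*}
  The modulus of this number is bounded away from one, since $\re J\geq c$. Thus there is exactly one single-valued solution on $\Gamma_\eta$. By variation of constants it depends holomorphically on $\eta^2$.

  The loop consists of four lifts of the segments $[0,\pm\eta]$, and each point of $\Gamma_\eta$ is joined to the loop by a lift of $[0,\xi]$. Hence (1) gives $|w|\leq C\mathcal{N}_b(h)$. By Riemann's theorem on removable singularities, $w$ extends across $\{\xi^2=v^2\}$.
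\end{proof}

By uniqueness, $S$ commutes with the restriction from $D_b$ to $D_0$.

\section{Analyticity of an eigenfunction at the saddle point} \label{S:Ana}
In this section and the next, $\mu$, $\kappa$, $f$, and $\phi$ are as in Theorem \ref{T:NoEi}. Then $\phi'$ is continuous, and we set
\begin{align*}
  \psi(\xi) = J(\xi)\phi'(X(\xi)), \quad \|\phi'\|_1 = \|\phi'\|_{L^1(0,L)}.
\end{align*}
We call $E>0$ resonant if $\mu\tau(E)\in\pm\kappa+2\pi\Z$, and $E<0$ resonant if $\mu\tau(E)\in\pi\Z$. By Lemma \ref{L:Time}, the resonant energies are countable and accumulate at zero from both sides. Hence \eqref{E:Cond} and analyticity imply that $F'(E)\neq0$ for all small $E\neq0$.

On each nonresonant level set of $E$, the equation
\begin{align} \label{E:u}
  (T-i\mu)u = v\phi'
\end{align}
has a unique solution with $u(x+L,v)=e^{i\kappa}u(x,v)$. In the coordinates given by $E$ and the time $t$ along orbits, we have $T=\partial_t$ and $dx\,dv=dt\,dE$. Therefore $f=F'(E)u$ almost everywhere.

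Along an orbit in $[0,L]\times\R$, the function $|u|$ varies by at most $2\|\phi'\|_1$. Since $f$ is integrable, we obtain the following fact, which expresses the vanishing on critical layers:
\begin{align} \label{E:Integrable}
  \parbox{0.82\linewidth}{the value of $u$ at $x=0$, or at a turning point, is integrable in $E$ near each $E_0>-V^2/2$ such that $E_0\neq0$ and $F'(E_0)\neq0$.}
\end{align}

\begin{lemma} \label{L:g}
  The function $g(z)=u(0,z)$ extends holomorphically to $(\C\cup\{\infty\})\setminus i[-V,V]$ and is bounded near $\pm iV$.
\end{lemma}

\begin{proof}
  For $z\in\C\setminus i[-V,V]$ let $v_z(x)=z\sqrt{1-2U(x)/z^2}$ and $t_z(x)=\int_0^xdy/v_z(y)$. These functions are holomorphic in $z$. Solving \eqref{E:u} on the orbit $v=v_z(x)$, we get
  \begin{align} \label{E:g}
    \bigl(e^{i\kappa-i\mu t_z(L)}-1\bigr)g(z) = \int_0^Le^{-i\mu t_z(x)}\phi'(x)\,dx
  \end{align}
  for real $z$. We use this formula to continue $g$.

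  If $z\notin\R$, then $v_z(x)$ is never real, so $\im t_z(x)$ is strictly monotone in $x$. Hence the factor on the left of \eqref{E:g} is not zero, and
  \begin{align*}
    |g(z)| \leq \|\phi'\|_1\bigl(1-e^{-|\mu\im t_z(L)|}\bigr)^{-1}.
  \end{align*}
  For $z$ near $\pm iV$, the part of $[0,L]$ where $-2U\leq V^2/2$ shows that $|\im t_z(L)|\geq c$. So $g$ is bounded there.

  For real $z$ we have $t_z(L)=\sgn(z)\tau(z^2/2)$ and $\tau'<0$. Thus the real zeros of the factor are simple and occur at resonant energies. They are not poles of $g$, by \eqref{E:Cond} and \eqref{E:Integrable}. Finally, $t_z(L)=L/z+O(z^{-3})$ as $z\to\infty$. The factor vanishes at infinity only if $e^{i\kappa}=1$. In that case its zero is simple, and the right side of \eqref{E:g} tends to $\int_0^L\phi'\,dx=0$.
\end{proof}

In particular, $u$ is bounded for large $E$. Since $F'$ is integrable, so is $vf$. We integrate the first equation of \eqref{E:Eig} in $v$ and use the second one to get Amp\`{e}re's law
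\begin{align} \label{E:Ampere}
  \psi(\xi) = \frac{i}{\mu}J(\xi)\Bigl(c_0+\int_\R F'(E)u(\xi,v)v\,dv\Bigr)
\end{align}
for almost all $\xi\in(-V,V)$, with a constant $c_0\in\C$. Here and below we regard $u$ as a function of $(\xi,v)$. On the untrapped orbit through $(0,z)$ we have $v\,dv=z\,dz$ and
\begin{align} \label{E:Duhamel}
  u = e^{i\mu t(\xi,z)}g(z)+W\psi(\xi,z),
\end{align}
where
\begin{align*}
  t(\xi,z) = \sgn(z)\int_0^\xi\frac{J(y)\,dy}{\sqrt{z^2+y^2}}, \quad Wh(\xi,z) = \int_0^\xi e^{i\mu(t(\xi,z)-t(y,z))}h(y)\,dy.
\end{align*}
We split the integral in \eqref{E:Ampere} at $E=\delta^2/2$. Accordingly, for $\xi\in D_b$ and $h\in H^\infty(D_b)$, we put $v_\delta=\sqrt{\delta^2+\xi^2}$ and define
\begin{align*}
  \sigma(\xi) &= \frac{i}{\mu}J(\xi)\Bigl(c_0+\int_{|z|>\delta}F'(z^2/2)e^{i\mu t(\xi,z)}g(z)z\,dz\Bigr), \\
  \mathcal{G}h(\xi) &= \frac{i}{\mu}J(\xi)\Bigl(\int_{-v_\delta}^{v_\delta}F'(E)Sh(\xi,v)v\,dv+\int_{|z|>\delta}F'(z^2/2)Wh(\xi,z)z\,dz\Bigr).
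\end{align*}
The variable $z$ is real, and complex integrals are taken along segments. The square roots are holomorphic because $\re(\delta^2+\xi^2)>0$ on $D_b$. For $v=sv_\delta$ with $-1<s<1$ we have $\xi^2-v^2=(1-s^2)\xi^2-s^2\delta^2\in\mathcal{S}_b$, so that $(\xi,v)\in\mathcal{M}_b$. Thus Lemma \ref{L:Div} shows that $\sigma$ and $\mathcal{G}h$ belong to $H^\infty(D_b)$, and that
\begin{align} \label{E:G}
  \|\mathcal{G}h\|_{H^\infty(D_b)} \leq C\mathcal{N}_b(h), \quad \|\mathcal{G}h\|_{H^\infty(D_0)} \leq C\delta\|h\|_{H^\infty(D_0)}.
\end{align}

We now restrict the choice of $\delta$. Near zero, the resonant energies form three sequences: one for each of the two signs in $\pm\kappa$, and one with $E<0$. By Lemma \ref{L:Time} (3), each sequence is uniformly separated in the variable $\log|E|$. Hence, for a sufficiently small fixed $c_1>0$, there are arbitrarily small $\delta$ such that
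\begin{align*}
  \bigl|\log(\delta^2/2)-\log|E|\bigr| > 2c_1 \quad\text{for all resonant $E$}.
\end{align*}
We call such $\delta$ admissible. The following Hardy type estimate is the key step.

\begin{lemma} \label{L:Hardy}
  Let $\delta$ be small and admissible, and let $n\in\Z_{\geq0}$. Suppose that
  \begin{align} \label{E:Split}
    \psi = h+r \quad\text{on}\quad (-\delta,\delta), \quad \|h\|_{H^\infty(D_0)} \leq M, \quad |r(\xi)| \leq M(|\xi|/\delta)^n.
  \end{align}
  Put $\tilde{u}=u-Sh$ and $A=\delta M+\|\phi'\|_1$. Then, for almost all $s\in(-\delta,\delta)$,
  \begin{align} \label{E:Hardy}
    |\tilde{u}(0,s)| \leq CA(|s|/\delta)^n, \quad |\tilde{u}(s,0)| \leq C(n+1)A(|s|/\delta)^n.
  \end{align}
\end{lemma}

\begin{proof}
  All energies in this proof satisfy $0<|2E|<\delta^2$. We write $\varpi(E)=(|2E|/\delta^2)^{n/2}$.

  \textbf{Step 1:} the division problem. Define
  \begin{align*}
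    k^\pm(\xi,E) =
    \begin{cases}
      e^{\mp i\mu\theta(X(\xi),E)}, &0<\xi\leq\delta, \\
      e^{i\kappa}e^{\mp i\mu\theta(L+X(\xi),E)}, &-\delta\leq\xi<0.
    \end{cases}
  \end{align*}
  For real nonresonant $E$, consider the branch $v=\pm\sqrt{2(E-U)}$ over $[x_1,x_2]$. We integrate \eqref{E:u} on its middle part, where $-2U\geq\delta^2$. On the two remaining parts we integrate $(T-i\mu)\tilde{u}=vr/J$, after translating the right one by $-L$. Adding the results, we obtain
  \begin{align} \label{Pf:Period}
    e^{\mp i\mu\theta_2}a_2-e^{\mp i\mu\theta_1}a_1 = I^\pm(E) := \alpha^\pm(E)+\int_{|\xi|<\delta,\,\xi^2+2E>0}k^\pm(\xi,E)r(\xi)\,d\xi.
  \end{align}
  Here the values at the ends are
  \begin{alignat*}{3}
    a_1 &= \tilde{u}(0,\pm\sqrt{2E}), &\quad a_2 &= e^{i\kappa}a_1 &\quad &\text{if}\quad E>0, \\
    a_1 &= \tilde{u}(\eta,0), &\quad a_2 &= e^{i\kappa}\tilde{u}(-\eta,0) &\quad &\text{if}\quad E=-\eta^2/2, \ \eta>0,
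  \end{alignat*}
  and
  \begin{align*}
    \alpha^\pm(E) = \int_{X(\delta)}^{L+X(-\delta)}e^{\mp i\mu\theta(x,E)}\phi'(x)\,dx+\Bigl[k^\pm(\xi,E)\,Sh\bigl(\xi,\pm\sqrt{\xi^2+2E}\bigr)\Bigr]_{\xi=-\delta}^{\xi=\delta}.
  \end{align*}
  By \eqref{E:Div}, the boundary values of $Sh$ are attained locally uniformly in the disc $|2E|<\delta^2$. Hence $\alpha^\pm$ is holomorphic in the whole of this disc, and $|\alpha^\pm|\leq CA$ by Lemmas \ref{L:Time} (1) and \ref{L:Div}. By Lemma \ref{L:g}, the identity \eqref{Pf:Period} continues from $E>0$ to $\re E>0$, with the integral taken over $(-\delta,\delta)$.

  \textbf{Step 2:} splitting of the numerator. We omit the sign $\pm$. By \eqref{E:dtheta}, Lemma \ref{L:Taylor} applies to $k$ as a function of $\zeta=2E/\xi^2$, uniformly in $\xi$. Let $P(\xi,E)$ be the polynomial $P_{n/2}$ given there. We set $k=0$ for real $\zeta<-1$ and write
  \begin{align*}
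    I = \beta+R, \quad \beta = \alpha+\int_{-\delta}^\delta Pr\,d\xi, \quad R = \int_{-\delta}^\delta(k-P)r\,d\xi.
  \end{align*}
  Since $|P|\leq C(\delta/|\xi|)^n$, the function $\beta$ is holomorphic in $|2E|<\delta^2$ and $|\beta|\leq CA$.

  If $E<0$ or $\re E>0$, then $|k|\leq C$ by Lemma \ref{L:Time}, and so $|k-P|\leq C|\zeta|^{n/2}$. Since $|\zeta|^{n/2}|r(\xi)|\leq M\varpi$, it follows that $|R|\leq C\delta M\varpi$.

  For $E=-\eta^2/2$ we can also differentiate $R$. The integrand jumps at $\xi=\pm\eta$ by an amount of modulus $|r(\pm\eta)|$. Thus Lemma \ref{L:Taylor} shows that $R$ is locally Lipschitz and
  \begin{align*}
    |ER'| \leq \eta\sum_\pm|r(\pm\eta)|+CM\varpi\Bigl(n\eta+\int_\eta^\delta\bigl(1-\eta^2/\xi^2\bigr)^{-2/3}\,d\xi\Bigr) \leq C(n+1)\delta M\varpi.
  \end{align*}

  \textbf{Step 3:} control of the remainder $\beta$. For $\re E>0$ the left side of \eqref{Pf:Period} equals
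  \begin{align} \label{Pf:Left}
    e^{\mp i\mu\theta_1}\bigl(e^{i\kappa\mp i\mu\tau}-1\bigr)\tilde{u}(0,\pm\sqrt{2E}).
  \end{align}
  The last factor is holomorphic by Lemma \ref{L:g}. Hence $I$ vanishes at the positive zeros $E_j$ of the middle factor, and these accumulate at zero. Therefore $\beta(E_j)=-R(E_j)=O(E_j^{n/2})$, and $\beta$ has a zero of order at least $n/2$ at the origin. By the maximum principle,
  \begin{align*}
    \beta = (2E/\delta^2)^{\lceil n/2\rceil}\beta_1, \quad |\beta_1| \leq CA.
  \end{align*}
  Together with Step 2 and Cauchy's estimate for $\beta_1'$, this yields
  \begin{align} \label{Pf:I}
    \begin{alignedat}{2}
      |I^\pm| &\leq CA\varpi &\quad &\text{if}\quad E<0 \ \text{ or }\ \re E>0, \\
      |E\partial_EI^\pm| &\leq C(n+1)A\varpi &\quad &\text{if}\quad -e^{-c_1}\delta^2\leq2E<0.
    \end{alignedat}
  \end{align}

  \textbf{Step 4:} untrapped orbits. By Lemma \ref{L:Time} (2) and (3), $d\tau/d\log E$ is bounded and holomorphic for $\re E>0$, and it is close to $-J(0)$ for small $E>0$. So, if $c_1$ is small, the middle factor in \eqref{Pf:Left} is bounded away from zero on the circles $|\log E-\log E_j|=c_1$ and on the part of the positive axis outside them. On these sets, \eqref{Pf:I} gives $|\tilde{u}(0,\pm\sqrt{2E})|\leq CA\varpi$. The circles do not meet $|2E|=\delta^2$, since $\delta$ is admissible. The maximum principle for $E^{-n/2}\tilde{u}(0,\pm\sqrt{2E})$ extends the bound to their interiors. This proves the first estimate in \eqref{E:Hardy}.

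  \textbf{Step 5:} trapped orbits. For $E<0$ the two equations \eqref{Pf:Period} give
  \begin{align*}
    2i\sin(\mu\tau)\,a_j = Q_j := e^{-i\mu\theta_{3-j}}I^--e^{i\mu\theta_{3-j}}I^+, \quad j=1,2.
  \end{align*}
  By Lemma \ref{L:Time} (3), $Q_j$ satisfies the bounds \eqref{Pf:I} for $E<0$. It is continuous, and by \eqref{E:Integrable} it vanishes at every resonant energy. Let $d$ be the distance from $E$ to the nearest negative resonant energy, measured in the variable $\log|E|$. Then $|\sin\mu\tau|\geq c\min\{1,d\}$.

  If $d\geq c_1/(n+1)$, the first bound in \eqref{Pf:I} gives $|a_j|\leq C(n+1)A\varpi$. If $d<c_1/(n+1)$, then $\varpi$ changes by a bounded factor between $E$ and that resonant energy. Integrating the second bound, we get $|Q_j|\leq C(n+1)A\varpi d$, and again $|a_j|\leq C(n+1)A\varpi$. This is the second estimate in \eqref{E:Hardy}.
\end{proof}

We can now let the order go to infinity.

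\begin{lemma} \label{L:Analytic}
  If $\delta$ is small and admissible, then $\psi|_{(-\delta,\delta)}$ extends to an element of $H^\infty(D_0)$, and
  \begin{align} \label{E:Fixed}
    \psi = \sigma+\mathcal{G}\psi \quad\text{in}\quad D_0, \qquad g(z) = S\psi(0,z) \quad\text{for}\quad z\in(-\delta,\delta)\setminus\{0\}.
  \end{align}
\end{lemma}

\begin{proof}
  Suppose that \eqref{E:Split} holds. In \eqref{E:Ampere} we substitute $u=Sh+\tilde{u}$ for $E<\delta^2/2$ and \eqref{E:Duhamel} for $E>\delta^2/2$. On the untrapped orbits with $|z|<\delta$ we have $\tilde{u}=e^{i\mu t(\xi,z)}\tilde{u}(0,z)+Wr$. Hence, for almost all $\xi\in(-\delta,\delta)$,
  \begin{align} \label{Pf:Return}
    \psi = \sigma+\mathcal{G}h+\frac{i}{\mu}J\,(K_1+K_2+K_3),
  \end{align}
  where
  \begin{gather*}
    K_1 = \int_\R F'(z^2/2)Wr(\xi,z)z\,dz, \quad K_2 = \int_{-|\xi|}^{|\xi|}F'(E)\tilde{u}(\xi,v)v\,dv, \\
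    K_3 = \int_{-\delta}^\delta F'(z^2/2)e^{i\mu t(\xi,z)}\tilde{u}(0,z)z\,dz.
  \end{gather*}
  Since $t$ is real and $F'$ is integrable, $|K_1|\leq C\delta M(|\xi|/\delta)^{n+1}$.

  In $K_2$, the orbit through $(\xi,v)$ turns at the point $\sgn(\xi)\eta$, where $\eta^2=\xi^2-v^2$. Integrating from that point and using \eqref{E:Hardy}, we find that
  \begin{align*}
    |K_2| \leq C\int_0^{|\xi|}\bigl\{(n+1)A(\eta/\delta)^n+\delta M(|\xi|/\delta)^n\bigr\}\eta\,d\eta \leq C\delta^2A(|\xi|/\delta)^{n+1}.
  \end{align*}
  Note that the integration has absorbed the factor $n+1$.

  In $K_3$, we apply Lemma \ref{L:Taylor} with $m=2$ and $\nu=n+1$ to $e^{i\mu t(\xi,z)}$ as a function of $\zeta=\xi/|z|$. We get a polynomial in $\xi$ of degree at most $n$. As its coefficients in $\zeta$ are absolutely summable, uniformly in $n$, it is bounded by $C(\delta/|z|)^n$ on $D_0$. For real $\xi$ the remainder is bounded by $C(|\xi|/|z|)^{n+1}$. By the first estimate in \eqref{E:Hardy}, $K_3$ is therefore the sum of a polynomial bounded by $C\delta^2A$ on $D_0$ and a function bounded by $C\delta^2A(|\xi|/\delta)^{n+1}$.

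  Since $\psi$ is continuous, \eqref{Pf:Return} is a splitting of the form \eqref{E:Split} with $n+1$ in place of $n$, and with
  \begin{align*}
    \|\sigma\|_{H^\infty(D_0)}+C\delta^2\|\phi'\|_1+C\delta M
  \end{align*}
  in place of $M$. Take $\delta$ so small that $C\delta\leq1/2$, and start from $n=0$, $h=0$, and $r=\psi$. We obtain splittings $\psi=h_n+r_n$ of all orders with a common bound $M$. Then $r_n\to0$ on $(-\delta,\delta)$, and by Montel's theorem a subsequence of $h_n$ converges to a bounded holomorphic extension of $\psi$.

  Now \eqref{E:Split} holds for every $n$ with $h=\psi$ and $r=0$. Letting $n\to\infty$ in \eqref{E:Hardy}, we see that $\tilde{u}=0$ almost everywhere in $\{|\xi|<\delta,\ |2E|<\delta^2\}$ and on the line $\xi=0$. Hence $K_1=K_2=K_3=0$, and \eqref{E:Fixed} follows.
\end{proof}

\section{Nonexistence of nonzero embedded eigenvalues} \label{S:NoEi}
We first remove the slit in Lemma \ref{L:g}.

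\begin{lemma} \label{L:Liouville}
  The function $g$ vanishes identically.
\end{lemma}

\begin{proof}
  Let $0<b<V$. Choose an admissible $\delta$ that is small enough for the definition of $D_b$, for Lemma \ref{L:Analytic}, and for $\mathcal{G}$ to be a strict contraction on $H^\infty(D_0)$.

  The operator $\mathcal{G}$ is compact on $H^\infty(D_b)$. Indeed, a bounded sequence in this space has a subsequence $h_j$ that converges locally uniformly to some $h$. Since $s\overline{D_b}\subset D_b$ for $s<1$, we have $\mathcal{N}_b(h_j-h)\to0$. Hence $\mathcal{G}h_j\to\mathcal{G}h$ by \eqref{E:G}. Also, $I-\mathcal{G}$ is injective on $H^\infty(D_b)$, because an element of its kernel vanishes on $D_0$. By the Fredholm alternative, there is $\hat\psi\in H^\infty(D_b)$ with $\hat\psi=\sigma+\mathcal{G}\hat\psi$. By \eqref{E:Fixed} and the contraction property, $\hat\psi=\psi$ on $D_0$. We do not need to know whether $\hat\psi$ agrees with $\psi$ on the rest of $[-b,b]$.

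  The function $S\hat\psi(0,z)$ is holomorphic in $iD_b$, and it equals $g$ on $(-\delta,\delta)\setminus\{0\}$. The set $iD_b\setminus i[-V,V]$ has two connected components, which contain $(-\delta,0)$ and $(0,\delta)$, respectively. Hence $g$ extends holomorphically across $i[-b,b]$.

  Since $b$ is arbitrary and $g$ is bounded near $\pm iV$, the function $g$ is holomorphic on the Riemann sphere, and so it is constant. Evaluating \eqref{E:Div} at $\xi=v=0$ gives $g(0)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:NoEi}]
  Fix $\delta$ as in Lemma \ref{L:Analytic}. Near the origin we expand
  \begin{align*}
    S\psi = \sum_{n\geq0}u_n(v)\xi^n, \quad \psi = \sum_{n\geq0}\psi_n\xi^n, \quad J = \sum_{n\geq0}J_n\xi^n.
  \end{align*}
  With $u_{-1}=0$, the equation \eqref{E:Div} becomes the recurrence relation
  \begin{align*}
    (n+1)vu_{n+1}+u_{n-1}'-i\mu\sum_{j=0}^nJ_{n-j}u_j = v\psi_n.
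  \end{align*}
  Suppose that $u_j=0$ for $j<n$ and that $u_n$ is constant. This is true for $n=0$ by Lemma \ref{L:Liouville}. Setting $v=0$ gives $u_n=0$, and then $u_{n+1}=\psi_n/(n+1)$ is constant. By induction all $u_n$ and $\psi_n$ vanish. Hence $\psi=0$ on $(-\delta,\delta)$.

  It remains to propagate this. By \eqref{E:g} and $g=0$,
  \begin{align} \label{Pf:Zero}
    \int_0^Le^{\mp i\mu\theta(x,E)}\phi'(x)\,dx = 0, \quad E\in\C\setminus(-\infty,0].
  \end{align}
  Fix $E=-\eta^2/2$ with $0<\eta<V$. Let $\Omega_1=(0,x_1)$ and $\Omega_2=(x_2,L)$, and put
  \begin{align*}
    s(x) = \Bigl|\int_{x_j}^x\frac{dy}{\sqrt{2(U(y)-E)}}\Bigr| \quad (x\in\Omega_j), \qquad B_j = \int_{\Omega_j}\sinh(\mu s(x))\phi'(x)\,dx.
  \end{align*}
  The two boundary values $\theta(x,E\pm i0)$ coincide on $[x_1,x_2]$. They are equal to $\theta_1\pm is(x)$ on $\Omega_1$ and to $\theta_2\mp is(x)$ on $\Omega_2$. Subtracting the two boundary values of \eqref{Pf:Zero}, we get
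  \begin{align*}
    e^{-i\mu\theta_1}B_1 = e^{-i\mu\theta_2}B_2, \quad e^{i\mu\theta_1}B_1 = e^{i\mu\theta_2}B_2.
  \end{align*}
  Thus $B_1=B_2=0$ for nonresonant $E$, and by continuity for all $\eta\in(0,V)$.

  In the coordinate $\xi$ on $\Omega_1$ we have $s=\int_\xi^\eta J(y)(\eta^2-y^2)^{-1/2}\,dy$. Hence $\sinh(\mu s)=\sqrt{\eta-\xi}\,m(\xi,\eta)$, where $m$ is smooth for $\delta\leq\xi\leq\eta<V$ and $m(\eta,\eta)\neq0$. So $B_1=0$ is the Abel equation
  \begin{align*}
    \int_\delta^\eta\sqrt{\eta-\xi}\,m(\xi,\eta)\psi(\xi)\,d\xi = 0, \quad \delta<\eta<V.
  \end{align*}
  We multiply it by $(\zeta-\eta)^{-1/2}$ and integrate over $\eta\in(\delta,\zeta)$. This gives
  \begin{align*}
    \int_\delta^\zeta(\zeta-\xi)\tilde{m}(\xi,\zeta)\psi(\xi)\,d\xi = 0, \quad \tilde{m}(\xi,\zeta) = \int_0^1\sqrt{\frac{y}{1-y}}\,m\bigl(\xi,\xi+y(\zeta-\xi)\bigr)\,dy.
  \end{align*}
  The kernel $\tilde{m}$ is smooth and does not vanish on the diagonal. Differentiating twice in $\zeta$, we obtain a homogeneous Volterra equation of the second kind. Gronwall's inequality yields $\psi=0$ on $(0,V)$. In the same way, $B_2=0$ yields $\psi=0$ on $(-V,0)$. Hence $\phi'=0$, $u=0$, and $f=0$.
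\end{proof}

\section{Linear Landau damping} \label{S:Damp}
In this section $F'<0$ and $x\in\R/NL\Z$. We write $f=|F'|h$, so that $h$ lies in the space $\mathcal{H}$ of functions in $L^2(|F'|\,dx\,dv)$ orthogonal to the constants. Let $\mathcal{V}$ be the space of those $\phi\in H^1(\R/NL\Z)$ that belong to $\mathcal{H}$, with the norm $\|\phi'\|_{L^2}$. The inclusion $\iota\colon\mathcal{V}\to\mathcal{H}$ is compact, and Poisson's equation means that $\phi=\iota^\ast h$. Thus \eqref{E:Lin} reads
\begin{align*}
  i\partial_th = \Lambda h, \quad \Lambda = HB, \quad H = -iT, \quad B = I+\iota\iota^\ast.
\end{align*}
The operator $H$ is self-adjoint in $\mathcal{H}$, since it generates a measure preserving flow. Hence $\Lambda$ is self-adjoint for the equivalent inner product $(B\,\cdot\,,\cdot\,)_{\mathcal{H}}$.

The orbits form $N$ trapped families of period $P=2\tau$ and two untrapped families of period $P=N\tau$. We measure the time $t$ on an orbit from its passage through the bottom of a fixed well, with $v>0$ in the trapped case. In each family, the coefficients
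\begin{align*}
  h_k(E) = \bigl(|F'|P\bigr)^{1/2}\frac1P\int_0^Ph\,e^{-2\pi ikt/P}\,dt, \quad k\in\Z
\end{align*}
give an isometry into $\bigoplus_kL^2(dE)$ that turns $H$ into multiplication by $2\pi k/P(E)$.

Let $\Sigma$ be the set of all numbers $2\pi k/P(E)$, $k\in\Z$, where $E$ is $-V^2/2$ or a critical point of $P$. By Lemma \ref{L:Time} (3) there are finitely many such $E$. Hence $\Sigma$ is closed and countable, and it contains zero. Fix a compact interval $\Delta\subset\R\setminus\Sigma$. On each branch over $\Delta$ we change the variable from $E$ to $\lambda=2\pi k/P(E)$. This gives a spectral representation $h\mapsto\gamma h\in L^2(\Delta;\ell^2)$ of $H$ over $\Delta$, whose components are $|q/\lambda|^{1/2}h_k$ with $q=P/P'$.

\begin{lemma} \label{L:Trace}
  We have $\|\gamma\iota\phi\|_{H^1(\Delta;\ell^2)}\leq C\|\phi\|_{\mathcal{V}}$ for $\phi\in\mathcal{V}$, where $C$ depends on $\Delta$.
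\end{lemma}

\begin{proof}
  By density we may take $\phi$ smooth. The energies that contribute to $\gamma$ form a bounded set $\mathcal{E}$, which stays away from $-V^2/2$ and from the critical points of $P$. Put $\ell=1+|\log|E||$, and regard $x$ as a function of $E$ and $t/P$. We claim that
  \begin{align} \label{Pf:q}
    |q|+|q'|+|q\,\partial_Ex| \leq C\ell \quad\text{on}\quad \mathcal{E}.
  \end{align}
  Only small $|E|$ needs attention. By Lemma \ref{L:Time} (3), $|q|\leq C|E|\ell$ and $|q'|\leq C\ell$, so it suffices to show that $|\partial_Ex|\leq C/|E|$. The derivatives at fixed $t/P$ and at fixed $t$ differ by at most $|vP'|\leq C/|E|$, so we may fix $t$.

  For $E>0$, the derivative at fixed $t$ is bounded by $|v|\int_0^{NL}|v|^{-3}\,dx=|vP'|$. For $E<0$ and $v>0$ it equals $-v\,\partial_E\theta$, which is $O(|E|^{-1/2})$ by \eqref{E:dtheta}. The half $v<0$ is reduced to this case by $x(t)=x(2\theta_2-t)$ and $|\theta_2'|\leq C/|E|$. This proves \eqref{Pf:q}.

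  Since $\lambda\partial_\lambda=-q\partial_E$ and $F''/F'$ is bounded on $\mathcal{E}$, Parseval's identity and \eqref{Pf:q} give
  \begin{align*}
    \|\gamma\iota\phi\|_{H^1(\Delta;\ell^2)}^2 \leq C\iint_{E\in\mathcal{E}}\ell^2\bigl(|\phi|^2+|\phi'|^2\bigr)\,dx\,dv.
  \end{align*}
  The integral of $\ell^2$ over a bounded range of $v$ is bounded uniformly in $x$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Damp}]
  For $\im\zeta>0$ let $R(\zeta)=(H-\zeta)^{-1}$ and
  \begin{align*}
    \varepsilon(\zeta) = I+\iota^\ast\bigl(I+\zeta R(\zeta)\bigr)\iota \quad\text{on}\quad \mathcal{V}.
  \end{align*}
  If $h=(\Lambda-\zeta)^{-1}h_0$ and $\phi=\iota^\ast h$, then $(H-\zeta)Bh=h_0-\zeta\iota\phi$. Hence
  \begin{align} \label{Pf:Res}
    \varepsilon(\zeta)\phi = \iota^\ast R(\zeta)h_0, \quad (Bh,h_0)_{\mathcal{H}} = (R(\zeta)h_0,h_0)_{\mathcal{H}}-\zeta(R(\zeta)\iota\phi,h_0)_{\mathcal{H}}.
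  \end{align}
  Let $\mathcal{H}_\Delta$ be the dense subspace of $\mathcal{H}$ on which the norm $\|a\|_{\mathcal{H}}+\|\gamma a\|_{H^1(\Delta;\ell^2)}$ is finite. For $a,a'\in\mathcal{H}_\Delta$, the spectral density $(\gamma a,\gamma a')_{\ell^2}$ is H\"{o}lder continuous with exponent $1/2$. By the Plemelj--Privalov theorem, its Cauchy integral is H\"{o}lder continuous up to the interior of $\Delta$. So $R(\zeta)$ extends continuously in norm to the interior of $\Delta$ as a form on $\mathcal{H}_\Delta$. By Lemma \ref{L:Trace}, $\varepsilon(\zeta)$ also extends continuously in norm, and $\varepsilon-I$ remains compact.

  Suppose that $\varepsilon(\mu+i0)\phi=0$ at an interior point $\mu$ of $\Delta$. Then
  \begin{align*}
    0 = \im\bigl(\varepsilon(\mu+i0)\phi,\phi\bigr)_{\mathcal{V}} = \pi\mu\|\gamma\iota\phi(\mu)\|_{\ell^2}^2.
  \end{align*}
  By Hardy's inequality, $(\lambda-\mu)^{-1}\gamma\iota\phi(\lambda)$ is square integrable. Thus $R(\mu+is)\iota\phi$ converges in $\mathcal{H}$ as $s\downarrow0$ to a solution $w$ of $(H-\mu)w=\iota\phi$. The function $h=-\iota\phi-\mu w$ satisfies $\iota^\ast h=\phi$, $Bh=-\mu w$, and $\Lambda h=\mu h$. Since $|F'|h$ is integrable, Theorem \ref{T:NoEi} gives $h=0$, and hence $\phi=0$.

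  By the Fredholm alternative, $\varepsilon(\zeta)^{-1}$ is locally bounded near the interior of $\Delta$. By \eqref{Pf:Res}, the same is true of $(B(\Lambda-\zeta)^{-1}h_0,h_0)_{\mathcal{H}}$ for $h_0\in\mathcal{H}_\Delta$. Stone's formula shows that the spectrum of $\Lambda$ is purely absolutely continuous there. Hence the singular spectrum lies in the countable set $\Sigma$ and consists of eigenvalues. By Theorem \ref{T:NoEi}, the only one is zero.

  Let $h_\infty$ be the projection of $h(0)$ onto $\ker\Lambda=B^{-1}\ker H$ that is orthogonal for $(B\,\cdot\,,\cdot\,)_{\mathcal{H}}$. The Riemann--Lebesgue lemma gives $h(t)\rightharpoonup h_\infty$. The map $h\mapsto\phi'$ is bounded into $H^1$ and hence compact into $L^\infty$, so the field converges uniformly. Finally, $h_\infty=0$ means that $h(0)$ is orthogonal to $\ker H$ in $\mathcal{H}$, that is, that its orbit averages vanish.
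\end{proof}

\section{An inhomogeneous wave with an embedded eigenvalue} \label{S:Ex}

\begin{proof}[Proof of Theorem \ref{T:Ex}]
  We drop the normalization $\max U=0$, which can be restored by shifting the energy. Let
  \begin{align*}
    F(E) = (8E^3-12E^2+15E+4)e^{-E}, \quad G(E) = (-8E^2+28E-11)e^{-E}.
  \end{align*}
  Then $F'=(E-1)G$, and $F>0$ in a neighborhood of $[0,\infty)$. We also put
  \begin{align*}
    Y(s) = \int_\R v^2G(v^2/2+s)\,dv = \sqrt{2\pi}\,(1+4s-8s^2)e^{-s},
  \end{align*}
  so that $\int_\R G(v^2/2+s)\,dv=-Y'(s)$.

  Suppose that nonconstant $L$-periodic functions $U<1$ and $y$ and a number $\mu>0$ satisfy
  \begin{align} \label{Pf:ODE}
    2(1-U)y''-U'y'+\mu^2y = 0, \quad 2y'''+Y(U)y' = 0.
  \end{align}
  By the first equation, $(T-i\mu)(vy'+i\mu y)=2(E-1)y''$. Hence
  \begin{align*}
    \phi = 2y'', \quad f = F'(E)\phi+i\mu G(E)(vy'+i\mu y)
  \end{align*}
  satisfy the first equation of \eqref{E:Eig}. Using both equations of \eqref{Pf:ODE}, we also get
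  \begin{align*}
    \int_\R f\,dv = Y(U)y''+Y'(U)\bigl(2(1-U)y''+\mu^2y\bigr) = \bigl(Y(U)y'\bigr)' = -\phi''.
  \end{align*}
  As $\phi$ is not constant, $f$ is a nonzero eigenfunction.

  To solve \eqref{Pf:ODE}, we take a positive, even, $2\pi$-periodic function $p(\vartheta)$ and set
  \begin{align*}
    y = \cos\vartheta, \quad \frac{d\vartheta}{dx} = \sqrt{p(\vartheta)}, \quad U = 1-\frac{\mu^2}{2p(\vartheta)}.
  \end{align*}
  Then the first equation holds, and the second one becomes
  \begin{align} \label{Pf:Sphere}
    p_{\vartheta\vartheta}+3\cot\vartheta\,p_\vartheta-2p+Y\Bigl(1-\frac{\mu^2}{2p}\Bigr) = 0.
  \end{align}
  The first two terms are the Laplacian of the unit sphere $S^4$ applied to a zonal function.

  For $s$ near zero let $\mu^2=(1-s)Y(s)$. Then the constant $p_s=Y(s)/2$ solves \eqref{Pf:Sphere}, and the linearization at $p_s$ is $\Delta_{S^4}+\lambda(s)$ with
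  \begin{align*}
    \lambda(s) = -2+2(1-s)\frac{Y'(s)}{Y(s)}, \quad \lambda(0) = 4, \quad \lambda'(0) = -70.
  \end{align*}
  On zonal functions in H\"{o}lder spaces, $\Delta_{S^4}+4$ is Fredholm of index zero. Its kernel is spanned by $\cos\vartheta$, and $\lambda'(0)\cos\vartheta$ is not in its range. These are the hypotheses of the theorem of Crandall and Rabinowitz \cite[Theorem 1.7]{CraRab71}. It provides parameters $s(\epsilon)\to0$ and solutions of \eqref{Pf:Sphere} of the form
  \begin{align*}
    p = p_{s(\epsilon)}+\epsilon\cos\vartheta+o(\epsilon) \quad\text{in}\quad C^2(S^4), \quad \epsilon\to0.
  \end{align*}
  They are real analytic by elliptic regularity. For small $\epsilon>0$, the function $p$ has only the two nondegenerate critical points $\vartheta=0,\pi$, and $U$ is close to zero in $C^2$. Hence Assumption \ref{As:Wave} holds, and $F(E)$ and $\nion=\int_\R F(E)\,dv+U''$ are positive.
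\end{proof}

In this example $\mu\tau=2\pi$ at the untrapped energy $E=1$, where $F'$ vanishes, as Theorem \ref{T:NoEi} requires.

\end{document}
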